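\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Blenders cannot be characterised by\\ computer-verifiable conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that no method of computer-assisted proof can validate all blenders. In every dimension $n\geq5$ we construct, from a word in a finitely presented group, a piecewise affine horseshoe with rational coefficients that is a blender if and only if the word is nontrivial. Hence, although being a blender is an open property, it is not semi-decidable. The same holds for $C^1$-persistence of a heterodimensional cycle. The proof encodes the word problem in the wildness of a Cantor set generated by similarities of $\R^4$.
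\end{abstract}

\section{Introduction}

Blenders, which go back to Bonatti and D\'iaz~\cite{BD96}, are the main known source of $C^1$-persistent nonhyperbolic dynamics. A blender survives all small perturbations, so it is natural to expect that its presence can always be confirmed by a finite computation with controlled errors. The purpose of this paper is to show that this is false.

We use the notion of a blender from~\cite{BD12}, in the form adopted in~\cite{CKOZ}.

\begin{definition}[$k$-blender]\label{def:blender}
Let $\Lambda$ be a transitive hyperbolic set of a diffeomorphism $f$ of $\R^n$, with stable dimension $d_s$, and let $k>d_s$. Then $\Lambda$ is a \emph{$k$-blender} if there is a nonempty $C^1$-open set of embedded $(n-k)$-disks, each of which meets $W^s_{\rm loc}(\Lambda_g)$ for every $g$ in a fixed $C^1$-neighbourhood of $f$. Here $\Lambda_g$ is the continuation of $\Lambda$. We call $\Lambda$ a \emph{blender} if it is a $k$-blender for some $k$.
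\end{definition}

Capi\'nski, Krauskopf, Osinga and Zgliczy\'nski~\cite{CKOZ} proposed to characterise blenders, in any dimension, by finitely many covering relations and cone conditions. They proved that these conditions are sufficient, and validated them with interval arithmetic for a H\'enon-like family. Hammerlindl, McAlister and Tucker~\cite{HMT} gave another finite criterion, with an algorithm that searches for the required data but is not guaranteed to terminate; see also~\cite{CHT}. The question behind this programme is whether some criterion of this kind is also necessary.

We answer it within the class of \emph{rational horseshoes}, defined in Section~\ref{sec:horseshoes}. These are generated by finitely many affine maps with rational coefficients, given on rational polyhedra. They are hyperbolic and transitive by construction. Fix a finitely presented group $\Gamma$ with unsolvable word problem; such groups exist by the Novikov--Boone theorem~\cite[Ch.~IV]{LS}. Our central result is the following.

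\begin{theorem}[Blenders encode the word problem]\label{th:main}
Let $n\geq5$. There is an algorithm that assigns to every word $v$ in the generators of $\Gamma$ a $C^\infty$ diffeomorphism $f_v$ of $\R^n$ with a rational horseshoe $\Lambda_v$, with $d_s=n-4$, such that:
\begin{enumerate}
\item if $v\neq1$ in $\Gamma$, then $\Lambda_v$ is an $(n-2)$-blender;
\item if $v=1$ in $\Gamma$, then $\Lambda_v$ is not a $k$-blender for any $k$.
\end{enumerate}
\end{theorem}

By a \emph{validation method} we mean any algorithm that takes a rational horseshoe as input and halts only if it is a blender. Every sufficient condition that consists of finitely many machine-checkable assertions about finite auxiliary data gives such a method: one tries all possible data in turn. This includes the computer-assisted validations of~\cite{CKOZ,HMT}, with any number of sets, any number of iterates and any precision.

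\begin{corollary}[No characterisation is verifiable]\label{cor:main}
Let $n\geq5$. Every validation method fails to halt on infinitely many rational horseshoes in $\R^n$ that are blenders. Moreover, if {\rm ZFC} is consistent, there is a rational horseshoe that is a blender but cannot be proved to be one in {\rm ZFC}.
\end{corollary}

The second objective of~\cite{CKOZ} is the validation of persistent cycles, and it meets the same obstruction.

\begin{definition}[Persistent heterodimensional cycle~\cite{BD08}]
Two transitive hyperbolic sets $\Lambda$ and $\widetilde\Lambda$ of $f$ with different unstable dimensions have a \emph{$C^1$-persistent heterodimensional cycle} if $W^u(\Lambda_g)\cap W^s(\widetilde\Lambda_g)$ and $W^u(\widetilde\Lambda_g)\cap W^s(\Lambda_g)$ are nonempty for every $g$ that is $C^1$-close to $f$.
\end{definition}

\begin{theorem}[Cycles encode the word problem]\label{th:cycles}
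The diffeomorphism $f_v$ in Theorem~\ref{th:main} can be constructed with a hyperbolic fixed point $p_v$ of unstable dimension two, such that $\Lambda_v$ and $p_v$ have a $C^1$-persistent heterodimensional cycle if and only if $v\neq1$ in $\Gamma$. Hence, no algorithm validates all such cycles.
\end{theorem}

Both theorems rest on a topological construction. Our horseshoes expand conformally in four directions, and their local stable set is the product of a Cantor set $K\subset\R^4$ with a cube. The set $K$ is generated by similarities between finitely many disjoint polyhedra $M_i$; we call this a \emph{similarity system}, see Definition~\ref{def:system}. We consider two conditions.
\begin{itemize}
\item[(L)] There is a flat $2$-disk $D\subset\R^4$ whose boundary avoids $\bigcup M_i$ and is not contractible in $\R^4\setminus K$.
\item[(T)] The Hausdorff dimension of $K$ is less than $3$, and each set $K\cap M_i$ lies in the interior of a smooth closed $4$-ball contained in $\inter M_i$.
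\end{itemize}
Under (L) the Cantor set is linked with a circle, as Antoine's necklace is; under (T) it is tame. We show that (L) produces a blender and (T) excludes one. It then remains to prove the following.

\begin{theorem}\label{th:cantor}
There is an algorithm that assigns to every word $v$ a rational similarity system in $\R^4$ that satisfies {\rm(L)} if $v\neq1$ in $\Gamma$, and satisfies {\rm(T)} if $v=1$ in $\Gamma$. The polyhedra $M_i$ and the disk $D$ do not depend on $v$.
\end{theorem}

The closest earlier undecidability result that we know is that of Jolivet and Kari~\cite{JK}: one cannot decide whether a graph-directed self-affine set has empty interior. That property is sensitive to perturbations, and in such situations a robustness requirement often restores decidability; see, for example,~\cite{AB}. Theorem~\ref{th:main} concerns a property that is robust by definition, and it is the robust instances that cannot all be recognised.

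Several ingredients have classical origins. Wild Cantor sets are due to Antoine and, in higher dimensions, to Blankinship~\cite{Bl}. Our doubling operation is a version of the spun doubling used by Daverman and Edwards~\cite{DE}. A quasi-self-similar wild Cantor set in $\R^4$ was built by Pankka and Wu~\cite{PW}; we need exact similarities, and obtain them from conformal parametrisations of tori. The auxiliary group in Section~\ref{sec:word} comes from Mihailova's construction, as used by Miller~\cite{Mi}. The proof that (T) excludes a blender spreads a perturbation over many iterates, as in Pugh's closing lemma~\cite{Pu}. It is inspired by Moreira's theorem~\cite{Mo} that regular Cantor sets in the line have no $C^1$-stable intersections.

Section~\ref{sec:prel} sets up the horseshoes. In Sections~\ref{sec:main} and~\ref{sec:cycles} we deduce Theorems~\ref{th:main} and~\ref{th:cycles} from Theorem~\ref{th:cantor}, which is proved in Section~\ref{sec:cantor}. Section~\ref{sec:conclusions} discusses the scope of the results.

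\section{Background, notation and preliminaries}\label{sec:prel}

\subsection{Similarity systems}

\begin{definition}[Similarity system]\label{def:system}
A \emph{similarity system} consists of pairwise disjoint, compact, connected polyhedral $4$-manifolds $M_1,\dots,M_q\subset\R^4$, with $q\geq2$, and a finite set $E$. For each $e\in E$ we are given indices $o(e)$, $t(e)$ and an orientation-preserving similarity $\varphi_e$ of ratio $r_e<1$. We require that the sets
\[
N_e:=\varphi_e(M_{t(e)})\subset\inter M_{o(e)}
\]
are pairwise disjoint, and that every pair $(i,j)$ occurs as $(o(e),t(e))$. The system is \emph{rational} if the vertices of the $M_i$ and the coefficients of the $\varphi_e$ are rational.
\end{definition}

A sequence $\omega=e_0\dots e_{l-1}$ is \emph{admissible} if $t(e_j)=o(e_{j+1})$ for all $j$. We write $\varphi_\omega=\varphi_{e_0}\circ\dots\circ\varphi_{e_{l-1}}$, denote its ratio by $r_\omega$, and set $N_\omega=\varphi_\omega(M_{t(e_{l-1})})$. Further,
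\[
K^{(0)}=M=\bigcup M_i,\qquad K^{(l)}=\bigcup_{|\omega|=l}N_\omega,\qquad K=\bigcap_l K^{(l)},\qquad K_i=K\cap M_i .
\]

\subsection{The associated horseshoe}\label{sec:horseshoes}

Write points of $\R^n$ as $x=(z,s)\in\R^4\times\R^{n-4}$, and let $\pi(x)=z$ and $B=[-1,1]^{n-4}$. Choose pairwise disjoint compact polyhedral neighbourhoods $N_e^+\subset\inter M_{o(e)}$ of the $N_e$, so small that $\varphi_e^{-1}(N_e^+)$ meets no $M_j$ with $j\neq t(e)$.

Consider a finite list of pairwise disjoint compact polyhedra $C_a\subset\R^4$ and orientation-preserving affine maps $A_a$ that includes the pairs $(N_e^+,\varphi_e^{-1})$. Three further pairs will be added in Section~\ref{sec:cycles}. Choose $\theta\in(0,1)$ and points $s_a$ such that the cubes $s_a+\theta B$ are disjoint and lie in $\inter B$. We take a diffeomorphism $f$ with
\begin{equation}\label{eq:f}
f(z,s)=(A_az,\ \theta s+s_a)\qquad\text{near } C_a\times B .
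\end{equation}
One is given by $f(z,s)=(\Phi(s')z,\,s')$ with $s'=\theta s+\sigma(z)$. Here $\sigma$ is smooth and equals $s_a$ near $C_a$, and $\Phi$ is a smooth map into the connected group of orientation-preserving affine maps that equals $A_a$ near $s_a+\theta B$.

Let $U=\bigcup N_e^+\times B$. The maximal invariant set $\Lambda$ of $f$ in $U$ lies in $\inter U$, is hyperbolic with $d_s=n-4$, and is conjugate to the mixing subshift of admissible sequences. If all data in~\eqref{eq:f} are rational, we call $\Lambda$ a \emph{rational horseshoe}. In this case we choose $\sigma$ and $\Phi$ by a fixed recipe, so that $f$ and its derivatives can be computed to any precision. Our proofs do not depend on this choice.

For a compact set $V$ and a diffeomorphism $g$ let
\[
W(g,V)=\{x \mid g^j(x)\in V\text{ for all }j\geq0\}.
\]
Then $W(f,U)=K\times B$. For $g$ that is $C^1$-close to $f$, the continuation $\Lambda_g$ is the maximal invariant set in $U$, and $W^s_{\rm loc}(\Lambda_g)=W(g,U)$. A different size of local stable manifold gives the same notion of blender, since one may replace the disks by a fixed iterate.

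If a compact set $\Delta$ is disjoint from $W(g,V)$, then all its points leave $V$ within a bounded time. Hence, this disjointness persists under $C^0$-small changes of $\Delta$ and $g$.

\section{Proof of Theorem~\ref{th:main}}\label{sec:main}

\subsection{Condition (L) gives a blender}

\begin{proposition}\label{prop:L}
Assume {\rm(L)} and let $s_*\in\inter B$. If $g$ is $C^0$-close to $f$ on $U$, and $S:D\to\R^n$ is continuous and $C^0$-close to $z\mapsto(z,s_*)$, then $S(D)$ meets $W(g,U)$. In particular, $\Lambda$ is an $(n-2)$-blender.
\end{proposition}

\begin{proof}
Take continuous functions $\chi_e:\R^4\to[0,1]$, supported in $\inter N_e^+$ and equal to $1$ near $N_e$. For $x=(z,s)\in\R^4\times B$ let
\[
\psi(x)=z+\sum_e\chi_e(z)\bigl(\varphi_e(\pi g(x))-z\bigr),\qquad
U_e=\{x\in N_e^+\times B\mid \pi g(x)\in M_{t(e)}\}.
\]
For $g=f$ we have $\psi=\pi$ and $U_e=N_e\times B$. So, for $g$ close to $f$, the map $\psi$ is close to $\pi$ and sends $M_i\times B$ into $M_i$; moreover, $\chi_e=1$ near $\pi(U_e)$ and $g(U_e)\subset M_{t(e)}\times B$. If $\psi(x)\in N_e$, then $z$ is near $N_e$, so $\psi(x)=\varphi_e(\pi g(x))$ and $x\in U_e$.

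Define $\Psi_j:\R^4\times B\to\R^4$ by $\Psi_0=\pi$ and
\[
\Psi_{j+1}=\varphi_e\circ\Psi_j\circ g\ \text{ on }U_e,\qquad \Psi_{j+1}=\psi\ \text{ outside }\bigcup U_e .
\]
By induction, $\Psi_j$ is continuous, sends $M_i\times B$ into $M_i$, and equals $\pi$ outside $(\inter M)\times B$. Indeed, on the frontier of $U_e$ in $\R^4\times B$ we have $\pi g(x)\in\partial M$, so both formulas give $\varphi_e(\pi g(x))$.

If $\Psi_{j+1}(x)\in K$, then $x$ lies in some $U_e$ and $\Psi_j(g(x))\in K$. Hence, $\Psi_j(x)\in K$ implies $x,\dots,g^{j-1}(x)\in U$. If $S(D)$ missed $W(g,U)$, then $\Psi_j\circ S$ would map $D$ into $\R^4\setminus K$ for large $j$. On $\partial D$ this map equals $\pi\circ S$, which is close to the inclusion. This contradicts (L).
\end{proof}

\subsection{Condition (T) excludes a blender}

Under (T), a bounded deformation moves $K$ off a hypersurface within any given piece $N_\omega$. This deformation is not $C^1$-small. However, it can be divided into small steps that are performed at successive iterates, and conformality keeps each step small.

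\begin{lemma}\label{lem:perturb}
Assume {\rm(T)}. Let $F$ be a smooth diffeomorphism that equals $f$ near a compact set $V\subset U$. Let $\Delta\subset\R^n$ be compact, with $\pi(\Delta)$ contained in the zero set of a nonzero polynomial $P$. Suppose that $Z=\Delta\cap W(F,V)$ satisfies
\begin{equation}\label{eq:noreturn}
F^j(Z)\cap Z=\emptyset\qquad\text{for all }j\geq1,
\end{equation}
and let $O_*$ be an open set containing $\bigcup_{j\geq0}F^j(Z)$. Then there are smooth diffeomorphisms $g$, arbitrarily $C^1$-close to $F$ and equal to $F$ outside a compact subset of $O_*$, with $\Delta\cap W(g,V)=\emptyset$.
\end{lemma}

\begin{proof}
We may assume that $Z\neq\emptyset$.

\emph{Step 1: a deformation at scale $\rho$.}
Let $Q\neq0$ be a polynomial with $\deg Q\leq\deg P$. The ball that contains $K_i$ has an interior point where $Q\neq0$. Contracting $K_i$ towards this point and taking inverses gives a smooth isotopy $h^t$, $t\in[0,1]$, compactly supported in $\inter M_i$, with $h^0={\rm id}$ and $h^1(\{Q=0\})\cap K_i=\emptyset$. The same isotopy works, with a uniform distance, for all polynomials near $Q$. The polynomials of bounded degree form a compact projective space. Hence, there are finitely many such isotopies and a constant $c>0$ such that, for each $i$ and $Q$, one of them satisfies
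\[
\dist\bigl(h^1(\{Q=0\}),K_i\bigr)\geq c .
\]
We take $c<\dist(K,\partial M)$.

For $\rho\in(0,1)$ consider the admissible $\omega$ with $r_\omega\leq\rho$ that have no proper prefix with this property. Their sets $N_\omega$ are disjoint and cover $K$, and $r_\omega\geq\rho\min r_e$. Define $h_\rho^t=\varphi_\omega\circ h^t\circ\varphi_\omega^{-1}$ on $N_\omega$, where $h^t$ is the isotopy chosen for $Q=P\circ\varphi_\omega$, and let $h^t_\rho$ be the identity elsewhere. Since the $\varphi_\omega$ are similarities, there are constants $c_1,C>0$, independent of $\rho$, with
\begin{gather}
\dist\bigl(h^1_\rho(\pi\Delta),K\bigr)\geq c_1\rho,\label{eq:gap}\\
|\partial_th^t_\rho|\leq C\rho,\qquad \|(Dh^t_\rho)^{\pm1}\|\leq C,\qquad\|\partial_tDh^t_\rho\|\leq C .\label{eq:bounds}
\end{gather}

\emph{Step 2: spreading the deformation over $m$ iterates.}
Let $r=\max r_e$ and fix a large $m$ with
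\begin{equation}\label{eq:m}
C\sum_{j>m}r^j<c_1 .
\end{equation}
By~\eqref{eq:noreturn}, $Z$ has a bounded open neighbourhood $O$ such that $O,F(O),\dots,F^m(O)$ have disjoint closures. We choose $O$ so that these closures lie in $O_*$ and in the region near $V$ where $F$ is given by~\eqref{eq:f}. Let $\chi:\R^n\to[0,1]$ be smooth, supported in $O$ and equal to $1$ near $Z$, and put
\[
H_t(z,s)=\bigl(h_\rho^{\,t\chi(z,s)}(z),\ s\bigr).
\]
By~\eqref{eq:bounds}, $DH_t=\diag(Dh_\rho^{\tau},I)+\mathcal O(\rho)$ with $\tau=t\chi(z,s)$. Here and below, the constant in $\mathcal O(\rho)$ may depend on $m$ and $\chi$. For small $\rho$, each $H_t$ is a local diffeomorphism that equals the identity outside a compact subset of $O$. It is therefore a diffeomorphism that preserves $O$. Define
\[
g=F^{j+1}\circ H_{(j+1)/m}\circ H_{j/m}^{-1}\circ F^{-j}\quad\text{on }F^j(O),\qquad 0\leq j<m,
\]
and $g=F$ elsewhere. This is a diffeomorphism, and $g^j=F^j\circ H_{j/m}$ on $O$ for $0\le j\leq m$.

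By~\eqref{eq:bounds}, the derivative of $H_{(j+1)/m}\circ H_{j/m}^{-1}$ has the form $\diag(I+R,I)+\mathcal O(\rho)$ with $\|R\|\leq C^2/m$. On each component of $O$ the map $F^j$ is affine and block diagonal, and its first block is a similarity. Conjugation by $F^j$ therefore does not change $\|R\|$, and
\[
\|g-F\|_{C^0}=\mathcal O(\rho),\qquad \|Dg-DF\|_{C^0}\leq\frac{C^2}{m\min r_e}+\mathcal O(\rho).
\]
Both are as small as we wish if we choose first $m$ large and then $\rho$ small.

\emph{Step 3: every point of $\Delta$ escapes.}
Suppose that $x_0\in\Delta\cap W(g,V)$. The compact set $\Delta\setminus\inter\{\chi=1\}$ misses $W(F,V)$, so it misses $W(g,V)$ for small $\rho$. Hence, $\chi(x_0)=1$. Let $x_j=g^j(x_0)\in N^+_{e_j}\times B$. The sequence $(e_j)$ is admissible because $g$ is close to $f$ on $V$. So the points
\[
w_j=\varphi_{e_0}\circ\dots\circ\varphi_{e_{j-1}}(\pi x_j)\in N_{e_0\dots e_{j-1}}
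\]
converge to a point of $K$.

If $x_j\notin\bigcup_{0\le i<m}F^i(O)$, then $w_{j+1}=w_j$. The orbit can enter this union only through $O$. If $x_j\in O$, then $x_{j+m}=F^m(H_1(x_j))$, which gives
\[
w_{j+m}=\varphi_{e_0}\circ\dots\circ\varphi_{e_{j-1}}\bigl(\pi H_1(x_j)\bigr),\qquad|w_{j+m}-w_j|\leq C\rho\, r^j .
\]
In particular, $w_m=h^1_\rho(\pi x_0)$. All later visits to $O$ occur at times $j>m$. Thus, by~\eqref{eq:m},
\[
\dist\bigl(h_\rho^1(\pi x_0),K\bigr)\leq C\rho\sum_{j>m}r^j<c_1\rho,
\]
which contradicts~\eqref{eq:gap}.
\end{proof}

\begin{proposition}\label{prop:T}
If {\rm(T)} holds, then $\Lambda$ is not a $k$-blender for any $k$.
\end{proposition}

\begin{proof}
Since $k>n-4$, the disks in Definition~\ref{def:blender} have dimension $\ell\leq3$. A nonempty $C^1$-open set of such disks contains one given by a polynomial map $S:\R^\ell\to\R^n$, and then also $S+A$ for all small affine maps $A$. We claim that, for almost every $A$, the image $\Delta$ of the unit disk under $S+A$ satisfies~\eqref{eq:noreturn} with $F=f$ and $V=U$.

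A failure means that, for some $j\geq1$, some $a,b\in\R^\ell$ and some $x\in K\times B$,
\[
(S+A)(a)=x,\qquad (S+A)(b)=f^j(x).
\]
If $a=b$, then $x$ is one of the countably many periodic points of $\Lambda$. Almost every $S+A$ avoids these, because $\ell<n$. If $a\neq b$, the two equations define an affine subspace of codimension $2n$ in the space of maps $A$, which depends smoothly on $(a,b,x)$. These triples form a set of Hausdorff dimension at most
\[
2\ell+\dim_HK+n-4<n+5\leq2n .
\]
So the union of the subspaces has measure zero, and the claim follows.

The four components of $\pi\circ(S+A)$ are polynomials in at most three variables, so they are algebraically dependent. Lemma~\ref{lem:perturb} now gives $g$ arbitrarily $C^1$-close to $f$ with $\Delta\cap W^s_{\rm loc}(\Lambda_g)=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Apply the construction of Section~\ref{sec:horseshoes} to the system from Theorem~\ref{th:cantor}, and use Propositions~\ref{prop:L} and~\ref{prop:T}.
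\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The trivial words of $\Gamma$ are recursively enumerable. Since the word problem is unsolvable, the nontrivial words are not. If a validation method missed only finitely many blenders, we could add these to it as a finite list. It would then halt on $\Lambda_v$ exactly when $v\neq1$, which is impossible.

If $v=1$, then ZFC proves this and, by Theorem~\ref{th:main}, proves that $\Lambda_v$ is not a blender. So, if ZFC is consistent, the words for which it proves that $\Lambda_v$ is a blender form a recursively enumerable set of nontrivial words. This set must omit some nontrivial word.
\end{proof}

\section{$C^1$-persistent heterodimensional cycles}\label{sec:cycles}

We add three pairs $(C_a,A_a)$ to the list in~\eqref{eq:f}. Take a rational point $c$ far from $M$.
\begin{itemize}
\item $C_0=c+[-1,1]^4$, and $A_0(c+z)=c+(2z_1,2z_2,\frac12z_3,\frac12z_4)$.
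\item $C_1=c+(\frac32,0,0,0)+[-\frac14,\frac14]^4$, and $A_1$ maps the square $C_1\cap(c+\R^2\times\{0\})$ onto a set containing $D$.
\item $C_2$ is a small cube in $\inter M_1\setminus\bigcup N_e^+$, and $A_2$ is the translation that takes its centre to $c$.
\end{itemize}
Then $f$ has a saddle $p=(c,s_p)\in C_0\times B$ of unstable dimension two.

\begin{proof}[Proof of Theorem~\ref{th:cycles}]
Let $v\neq1$. The manifold $W^u(p)$ contains $D\times\{s_*\}$ for some $s_*\in\inter B$. By Proposition~\ref{prop:L}, $W^u(p_g)$ meets $W^s(\Lambda_g)$ for all $g$ near $f$. In the other direction, $W^u(\Lambda)$ contains $M_1\times\{s\}$ for some $s\in B$, and $f(C_2\times\{s\})$ meets $W^s(p)$ transversally. So the cycle is $C^1$-persistent.

Let $v=1$. We find $g$ arbitrarily close to $f$ for which the global manifolds $W^u(p_g)$ and $W^s(\Lambda_g)$ are disjoint. Let $X$ be the disk of radius $\frac13$ about $p$ in its flat local unstable manifold. Cover the annulus $\frac18\leq|z-c|\leq\frac14$ in $X$ by closed disks $\Delta_1,\dots,\Delta_b\subset X$. We take them so small that each $\Delta_a$ is disjoint from its backward iterates, and that $f^2(\Delta_a)$ is disjoint from $X\cup U$.

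Let $\mathcal D$ be the set of smooth diffeomorphisms in a small open $C^1$-neighbourhood of $f$ that equal $f$ near $\Lambda\cup X$ and outside a fixed large ball. For $g\in\mathcal D$ we have $\Lambda_g=\Lambda$. For each $a$, the sets $g^i(\Delta_a)$, $i\in\Z$, are pairwise disjoint and miss $\Lambda$. Since $g^{-1}(X)\subset X$, they also miss $X$ when $i\geq2$. We claim that, for every $a$ and every $j\geq0$, the condition
\begin{equation}\label{eq:break}
g^j(\Delta_a)\cap W(g,U)=\emptyset
\end{equation}
holds on a dense subset of $\mathcal D$.

Given $g\in\mathcal D$, choose a compact neighbourhood $V\subset U$ of $\Lambda$ near which $g=f$. There is $l'\geq3$ with $\bigcap_{|i|\leq l'}g^i(U)\subset\inter V$. It follows that $\tilde g^{\,l'}(W(\tilde g,U))\subset W(\tilde g,V)$ for all $\tilde g$ near $g$. With $l=j+l'$, it is enough to achieve $\tilde g^{\,l}(\Delta_a)\cap W(\tilde g,V)=\emptyset$.

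Approximate the embedding $g^l|_{\Delta_a}$ in the $C^\infty$ topology by a polynomial one. The approximation can be written as $g^{l-2}\circ\xi\circ g^2|_{\Delta_a}$, where $\xi$ is a diffeomorphism close to the identity and supported near $g^2(\Delta_a)$. We take this support disjoint from $X\cup U$ and from the other sets $g^i(\Delta_a)$, $0\le i\leq l$. Then $F=g\circ\xi$ lies in $\mathcal D$ and equals $f$ near $V$, and $\Delta=F^l(\Delta_a)$ is a polynomial disk with disjoint iterates. Apply Lemma~\ref{lem:perturb}, with $O_*$ the complement of $\Lambda\cup X\cup\bigcup_{0\leq i<l}F^i(\Delta_a)$ in the open large ball. The resulting $\tilde g\in\mathcal D$ satisfies $\tilde g^{\,l}(\Delta_a)=\Delta$ and $\Delta\cap W(\tilde g,V)=\emptyset$. This proves the claim.

Each condition~\eqref{eq:break} is open. By Baire's theorem, they all hold on a dense subset of the $C^1$-closure of $\mathcal D$. A map $g$ in this subset equals $f$ on $X$, so every orbit in $W^u(p_g)\setminus\{p_g\}$ passes through some $\Delta_a$. By~\eqref{eq:break}, it never enters $W(g,U)$. Hence, $W^u(p_g)\cap W^s(\Lambda_g)=\emptyset$. The last statement of the theorem follows as in Corollary~\ref{cor:main}.
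\end{proof}

\section{A Cantor set in $\R^4$ that encodes the word problem}\label{sec:cantor}

We now prove Theorem~\ref{th:cantor}. The sets $M_i$ will be thickened surfaces. Inside each of them we place a link of surfaces that depends on $v$, and we then replace this link by small similar copies of the $M_j$.

A \emph{tube} is a closed tubular neighbourhood $\nu\cong\Sigma\times D^2$ of a closed, connected, orientable surface $\Sigma\subset\R^4$. Its genus is the genus of $\Sigma$. We use both smooth and locally flat piecewise linear (PL) surfaces. This is harmless, since PL $4$-manifolds have unique smoothings and locally flat PL surfaces in them can be smoothed~\cite{Wa}. We also use standard facts on regular neighbourhoods and general position~\cite{Hu}. In particular, homotopic embeddings of a finite graph in the interior of a $4$-manifold are ambient isotopic.

\subsection{Essential subsets of a tube}

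Let $G$ be a group, and let $\mu\in G$ commute with $\gamma_1,\dots,\gamma_k\in G$. We call
\[
G'=\langle\, G,a,b\mid [a,b]=\mu,\ [a,\gamma_j]=[b,\gamma_j]=1\text{ for all }j\,\rangle
\]
an \emph{elementary extension} of $G$.

\begin{lemma}\label{lem:elementary}
The map $G\to G'$ is injective, and $b$ has infinite order in $G'$.
\end{lemma}

\begin{proof}
The element $\mu$ is central in $A=\langle\mu,\gamma_1,\dots,\gamma_k\rangle$. Let $\mathsf H=\langle a,b\rangle$ be the integer Heisenberg group, in which $[a,b]$ is central and of infinite order. Then $A$ embeds in $C=(A\times \mathsf H)/\langle(\mu^{-1},[a,b])\rangle$. The inclusion of $G$ in the amalgam $G*_AC$ factors through $G'$, which proves injectivity. There is also a homomorphism $G'\to\Z$ that sends $b$ to $1$ and kills $G$ and $a$.
\end{proof}

\begin{definition}[Essential set]\label{def:essential}
A compact set $A$ in the interior of a tube $\nu$ is \emph{essential} in $\nu$ if there is a finite tower of elementary extensions $\pi_1(\partial\nu)=G_0\subset\dots\subset G_l$ such that the inclusion $G_0\to G_l$ factors through the natural map $\pi_1(\partial\nu)\to\pi_1(\nu\setminus A)$.
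\end{definition}

An essential set remains essential when it is enlarged, or moved by an isotopy of $\nu$ that fixes the boundary. A closed surface is essential if and only if a union of thin tubes around its components is essential.

\begin{lemma}\label{lem:replace}
Let $A$ be a finite disjoint union of tubes. Let $A'$ be obtained by replacing one of them, $\nu_1$, with a set $A_1$ that is essential in $\nu_1$. Then $\pi_1(\R^4\setminus A)\to\pi_1(\R^4\setminus A')$ is injective. If $A$ is essential in a tube $\nu$, then so is $A'$.
\end{lemma}

\begin{proof}
Let $Y$ be $\R^4$ or $\nu$. By van Kampen's theorem, $\pi_1(Y\setminus A')$ is the pushout of $\pi_1(Y\setminus A)$ and $\pi_1(\nu_1\setminus A_1)$ over $\pi_1(\partial\nu_1)$. A homomorphism $G\to H$ extends to a homomorphism from any elementary extension of $G$ to an elementary extension of $H$: use the images of $\mu$ and the $\gamma_j$. Hence, every homomorphism $\pi_1(Y\setminus A)\to H$ extends to a homomorphism from $\pi_1(Y\setminus A')$ to the top of a tower of elementary extensions of $H$. For the first claim, apply this to the identity and use Lemma~\ref{lem:elementary}. For the second, apply it to the homomorphism from Definition~\ref{def:essential}.
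\end{proof}

Our essential sets come from the following operation. Write $\nu=\Sigma\times D^2$, with $D^2=\{y_1^2+y_2^2\leq4\}$. Let $u:\Sigma\to[-1,1]$ be smooth and take both signs, and let $\delta\in(0,1)$ be such that $[-\delta,\delta]$ consists of regular values. Define
\[
L_+=\{y_2=0,\ y_1^2=u+\delta\},\qquad L_-=\{y_1=0,\ y_2^2=\delta-u\}.
\]
These are disjoint closed orientable surfaces, namely the doubles of $\{u\geq-\delta\}$ and $\{u\leq\delta\}$. The surface $L_+$ bounds the $3$-manifold $V_+=\{y_2=0,\ y_1^2\leq u+\delta\}$, whose components are handlebodies. We call $L_+\cup L_-$ the \emph{doubling} of $\Sigma$ by $u$.

\begin{lemma}\label{lem:double}
The set $L_+\cup L_-$ is essential in $\nu$. A single elementary extension suffices, and meridians of $L_-$ are sent to conjugates of $b^{\pm1}$.
\end{lemma}

\begin{proof}
Let $\eta=u-y_1^2+y_2^2$. Under the map $(\eta,y_1,y_2):\nu\to\R^3$, the surfaces $L_+$ and $L_-$ are the preimages of the skew lines $\{y_2=0,\ \eta=-\delta\}$ and $\{y_1=0,\ \eta=\delta\}$. These lines bound the disjoint half-planes $\{y_2=0,\ \eta\leq-\delta\}$ and $\{y_1=0,\ \eta\geq\delta\}$. Recording signed crossings with these half-planes by the letters $a$ and $b$, and also projecting to $\Sigma$, gives a homomorphism
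\[
\pi_1\bigl(\nu\setminus(L_+\cup L_-)\bigr)\to\pi_1(\Sigma)\times F(a,b),
\]
where $F(a,b)$ is the free group.

On $\partial\nu$ we can deform $u$ linearly to $0$ without meeting the two lines. The meridian $\mu$ of $\nu$ then becomes the loop $(-4\cos2\alpha,\,2\cos\alpha,\,2\sin\alpha)$. It crosses the half-planes alternately at $\alpha=0,\frac\pi2,\pi,\frac{3\pi}2$, and with suitable coorientations it reads $aba^{-1}b^{-1}$. So, on $\pi_1(\partial\nu)=\pi_1(\Sigma)\times\langle\mu\rangle$, our homomorphism is $(\gamma,\mu^k)\mapsto(\gamma,[a,b]^k)$. This is the elementary extension defined by $\mu$ and generators of $\pi_1(\Sigma)$. A small meridian of $L_-$ is mapped to a loop that crosses only the second half-plane, once.
\end{proof}

\subsection{Five shapes suffice}

\begin{lemma}\label{lem:five}
There are disjoint rational polyhedral tubes $M_1,\dots,M_5$ of positive genus with the following property. Let $\nu$ be a tube of genus at least two, and let $\varepsilon>0$. Then $\nu$ has an essential subset that is a finite disjoint union of images of the $M_j$ under rational orientation-preserving similarities. All five $M_j$ occur, and the cubes of the ratios sum to less than $\varepsilon$.

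Moreover, there is a rational flat disk $D$ whose boundary avoids $\bigcup M_j$ and has linking number $\pm1$ with the core of $M_1$.
\end{lemma}

\begin{proof}
\emph{Step 1: the shapes.}
Apply the formulas for doubling in $\R^2\times D^2\subset\R^4$, with $u(q)=\cos2\pi q_1$ for $q\in\R^2$. The result consists of cylinders parallel to the $q_2$-axis, two for each period in $q_1$. Give them disjoint product neighbourhoods, chosen invariantly under translations by $\Z\times\R$, and double each cylinder by $\cos2\pi q_2$. We obtain a $\Z^2$-periodic family $\mathcal T$ of disjoint compact tori, which are the translates of four tori $S_1,\dots,S_4$. By Lemmas~\ref{lem:replace} and~\ref{lem:double}, for every subgroup $\mathcal L\subset\Z^2$ of finite index, $\mathcal T/\mathcal L$ is essential in $(\R^2/\mathcal L)\times D^2$.

For $j\leq4$ take a thin rational polyhedral tube $M_j$ around $S_j$, and a compact neighbourhood $M_j^+$ of it, such that all $\Z^2$-translates of the $M_j^+$ are disjoint and lie in $\R^2\times\inter D^2$. Let $M_5$ be a thin rational polyhedral tube around the boundary $S_5$ of a standard genus-two handlebody $V_0\subset\R^3\subset\R^4$. Let $D$ be a small rational parallelogram that meets $S_1$ once, transversally and in its interior; we take $M_1$ so thin that it misses $\partial D$. At the end of the proof we translate $M_2,\dots,M_5$ away from $M_1\cup D$ and from each other, which does not affect the other claims.

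\emph{Step 2: tubes of genus one.}
Let $T$ be a smooth torus in $\R^4$. We show that any tube around $T$ has an essential subset of the required kind, built from $M_1,\dots,M_4$.

By uniformisation, $T$ has a conformal parametrisation by a flat torus. Given $\beta>0$, a small change of the lattice gives a diffeomorphism $\tau:\R^2/\mathcal L\to T$ with $\mathcal L\subset\mathbb Q^2$, and a smooth function $\kappa>0$, such that $D\tau/\kappa$ is everywhere within $\beta$ of a linear isometric embedding. The normal bundle of $T$ is trivial; let $n_1,n_2$ be a positively oriented orthonormal frame of it. For large integers $k$ with $k\mathcal L\subset\Z^2$, the map
\[
\Theta_k(q,y)=\tau(q/k)+\frac{\kappa(q/k)}{k}\bigl(y_1n_1(q/k)+y_2n_2(q/k)\bigr)
\]
embeds $(\R^2/k\mathcal L)\times D^2$ as a thin tube around $T$. Hence, $\Theta_k(\mathcal T/k\mathcal L)$ is essential in the given tube.

On each translate $M_j^++w$, with $w\in\Z^2$, the map $k\Theta_k/\kappa(w/k)$ is within $\mathcal O(\beta)+o(1)$ of an orientation-preserving isometry in the $C^1$ norm. Here the constant in $\mathcal O(\beta)$ depends only on the shapes, and $o(1)\to0$ as $k\to\infty$, uniformly in $w$. Rational matrices are dense in $SO(4)$. So, for small $\beta$ and large $k$, there are rational similarities $\varphi_{j,w}$ with
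\[
\Theta_k(S_j+w)\subset\varphi_{j,w}(M_j)\subset\Theta_k(M_j^++w),\qquad w\in\Z^2/k\mathcal L .
\]
The sets $\varphi_{j,w}(M_j)$ are disjoint by the second inclusion, and their union is essential by the first. There are $\mathcal O(k^2)$ of them, with ratios $\mathcal O(1/k)$, so the sum of the cubes of the ratios tends to zero.

\emph{Step 3: tubes of higher genus.}
Let $\Sigma$ be the core of $\nu$. Double it by a function that is negative precisely on thin annuli around the curves of a pants decomposition. This gives tori and doubles of pairs of pants. Each pair of pants is cut into two hexagons by three arcs, and over these arcs lie three circles in its double. Double each of these genus-two surfaces again, in disjoint thin tubes, by a function that equals $-1$ on the three circles and is negative precisely on thin annuli around them.

By Lemmas~\ref{lem:replace} and~\ref{lem:double} the result is essential in $\nu$. It consists of tori and of the boundaries of pairwise disjoint genus-two handlebodies, namely the components of the sets $V_+$ of the second doublings. Each of these handlebodies deformation retracts to a subsurface that projects into a hexagon of $\Sigma$. Its inclusion in $\nu$ is therefore null-homotopic.

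Choose rational similarities $\varphi$, one for each handlebody, with ratios as small as we wish and with the sets $\varphi(V_0\cup M_5)$ in disjoint balls in $\inter\nu$. There is an ambient isotopy of $\nu$, fixed on the boundary, that takes the handlebodies to the sets $\varphi(V_0)$. Indeed, the spines form homotopic embedded graphs, so they are ambient isotopic. The three-dimensional thickening of each edge is then determined by a path of unit vectors in its three-dimensional normal space, and $\pi_1(S^2)=0$.

A further isotopy, radial in tubular neighbourhoods of the surfaces $\varphi(S_5)$, pushes all tori out of the sets $\varphi(M_5)$. The union of these sets with thin tubes around the tori is essential. We finish by applying Step~2 in each of the latter tubes and using Lemma~\ref{lem:replace}.
\end{proof}

\subsection{The link that depends on the word}\label{sec:word}

Write $\Gamma=\langle x_1,\dots,x_k\mid R_1,\dots,R_l\rangle$ and let
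\[
\Pi=\langle\, x_i,\,x'_i,\,t\ \mid\ [x_i,x'_j]=[t,x_ix'_i]=[t,R_j]=1\text{ for all }i,j\,\rangle .
\]
This is an HNN extension of the product of the free groups on the $x_i$ and on the $x_i'$, so it is torsion-free. The stable letter $t$ centralises the subgroup generated by the $x_ix_i'$ and the $R_j$. This is Mihailova's subgroup, which consists of the pairs of words that are equal in $\Gamma$. By Britton's lemma~\cite[Ch.~IV]{LS}, for a word $v$ in the $x_i$,
\begin{equation}\label{eq:cv}
[t,v]=1\text{ in }\Pi\quad\Longleftrightarrow\quad v=1\text{ in }\Gamma .
\end{equation}

Each relation of $\Pi$ says that a generator commutes with a word. Such a group is the fundamental group of the complement of a closed orientable surface $J\subset S^4$, by the following standard construction~\cite{Bo,Ka}. Start with a trivial link of $2$-spheres, one for each generator; its group is free on the meridians. For a relation $[m,w]=1$, attach an oriented $1$-handle to the sphere with meridian $m$, along an arc that reads $w$. This adds exactly the relation $wmw^{-1}=m$. By adding trivial handles we arrange that every component of $J$ has genus at least two. We fix $J$ and a regular neighbourhood $\nu(J)$.

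In each $M_i$ we fix the doubling of the core by a function that is negative precisely on a small disk. Then $L_-$ is a sphere, $L_+$ is connected and has genus at least two, and $V_+$ is a handlebody. We also fix a regular neighbourhood $R\subset\inter M_i$ of $V_+$ that does not contain $L_-$, and disjoint tubes $\nu_\pm$ around $L_\pm$ with $\nu_+\subset\inter R$.

Given $v$, take a simple closed curve $\gamma_v\subset S^4\setminus\nu(J)$ that represents $[t,v]$, with a regular neighbourhood $\nu(\gamma_v)$ disjoint from $\nu(J)$. Circles in $S^4$ are unknotted, so there is a PL homeomorphism
\[
\iota_v:S^4\setminus\inter\nu(\gamma_v)\to\nu_-\cong S^2\times D^2 .
\]
We define
\[
A_i(v)=\nu_+\cup\iota_v(\nu(J))\subset\inter M_i .
\]
This is a disjoint union of tubes of genus at least two.

\begin{lemma}\label{lem:word}
\begin{enumerate}
\item Let $v\neq1$, and let $A$ be a finite disjoint union of tubes, one of which is $M_i$. Replacing $M_i$ by $A_i(v)$ induces an injective map on the fundamental groups of the complements in $\R^4$.
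\item Let $v=1$. Then $A_i(v)$ lies in the interior of a regular neighbourhood $R_i\subset\inter M_i$ of a finite graph.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $G=\pi_1(\R^4\setminus A)$. Let $G_1$ be the group obtained after replacing $M_i$ by $\nu_+\cup\nu_-$, and $G_2$ the group obtained after replacing it by $A_i(v)$. By Lemma~\ref{lem:double} and the proof of Lemma~\ref{lem:replace}, the inclusion of $G$ in an elementary extension $G'$ factors through $G_1$. The meridian of $L_-$ is sent to a conjugate $b'$ of $b^{\pm1}$, which has infinite order.

Removing a circle from a $4$-manifold does not change its fundamental group, so $\pi_1(\nu_-\setminus\iota_v(\nu(J)))=\Pi$. The group $\pi_1(\partial\nu_-)\cong\Z$ is generated by the meridian of $L_-$, and also by the image under $\iota_v$ of a curve parallel to $\gamma_v$. So the meridian represents a conjugate $c'$ of $[t,v]^{\pm1}$ in $\Pi$, which has infinite order by~\eqref{eq:cv}. By van Kampen's theorem, $G_2$ maps to the amalgam $G'*_{b'=c'}\Pi$ over an infinite cyclic group. This amalgam contains $G$, so $G\to G_2$ is injective.

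2. By~\eqref{eq:cv}, the curve $\gamma_v$ is contractible in $S^4\setminus\nu(J)$. It is therefore ambient isotopic there to a small circle, and so $\nu(\gamma_v)$ lies in the interior of a PL ball disjoint from $\nu(J)$. The complementary ball contains $\nu(J)$, and $\iota_v$ maps it to a ball in $\inter\nu_-$. An isotopy supported in $\nu_-$ moves this ball to a small ball $B'$ disjoint from $R$, and it fixes $\nu_+$. Thus $A_i(v)$ is moved into the interior of $R\cup B'$, which is a regular neighbourhood of the union of a spine of $V_+$ and a point. Take for $R_i$ the preimage of $R\cup B'$.
\end{proof}

\subsection{Final steps in proving Theorem~\ref{th:cantor}}

\emph{The algorithm.}
All objects that do not depend on $v$ are fixed as rational polyhedra. From $v$ we compute $\gamma_v$ and $\nu(\gamma_v)$. We find $\iota_v$ by searching through simplicial isomorphisms between rational subdivisions. This gives $A_i(v)$ as a rational polyhedron. Next, we search for a rational similarity system on $M_1,\dots,M_5$ such that:
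\begin{itemize}
\item[(a)] $N_e\subset\inter A_{o(e)}(v)$, and the convex hull of $N_e$ lies in $\inter M_{o(e)}$;
\item[(b)] $\sum_e r_e^3<1$;
\item[(c)] in each tube of each $A_i(v)$, the union of the sets $N_e$ that it contains is essential.
\end{itemize}
Such a system exists by Lemma~\ref{lem:five}. The requirements of Definition~\ref{def:system} and conditions (a) and (b) are decidable.

Condition (c) has finite witnesses. Presentations of the fundamental groups involved, and the maps between them, can be computed from triangulations. A witness lists the words that define the elementary extensions, the images of the generators, and derivations of the finitely many identities that must hold. So a search through all systems and all witnesses terminates. Note that it never has to decide whether $v=1$.

\emph{The case $v\neq1$.}
The set $K^{(l+1)}$ is obtained from $K^{(l)}$ in two stages. First, each tube $\varphi_\omega(M_i)$ is replaced by $\varphi_\omega(A_i(v))$. Then each new tube is replaced by an essential subset. By Lemmas~\ref{lem:word} and~\ref{lem:replace}, every map
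\[
\pi_1(\R^4\setminus K^{(l)})\to\pi_1(\R^4\setminus K^{(l+1)})
\]
is injective. The loop $\partial D$ is nontrivial in $\R^4\setminus K^{(0)}$, because it links the core of $M_1$. A contraction of $\partial D$ in $\R^4\setminus K$ would, by compactness, miss some $K^{(l)}$. This is impossible, so (L) holds.

\emph{The case $v=1$.}
By (b), $\sum r_e^\alpha<1$ for some $\alpha<3$, so $\dim_HK<3$. By (a) and Lemma~\ref{lem:word}, $K_j\subset\inter R_j$ for all $j$. Hence, $K_i$ lies in the interior of the disjoint union
\[
\bigcup_{o(e)=i}\varphi_e(R_{t(e)}),
\]
which is a regular neighbourhood of a finite graph. By (a), each component of this graph lies in a convex subset of $\inter M_i$. The graph is therefore homotopic, and hence ambient isotopic, in the connected manifold $\inter M_i$ to a graph inside a small ball. By uniqueness of regular neighbourhoods, an ambient isotopy also moves $K_i$ into that ball.

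Thus $K_i$ lies in the interior of a PL $4$-ball in $\inter M_i$. By uniqueness of smoothings, this interior is diffeomorphic to $\R^4$, so it contains a smooth closed ball with $K_i$ in its interior. This proves (T) and completes the proof of Theorem~\ref{th:cantor}. \qed

\section{Discussion and conclusions}\label{sec:conclusions}

We have shown that, from dimension five on, verifiable sufficient conditions for a blender or for a persistent heterodimensional cycle can never also be necessary. This is not a matter of numerical accuracy, or of establishing hyperbolicity and transitivity. Our horseshoes are given exactly, and by Proposition~\ref{prop:L} their intersections with disks survive even $C^0$-small perturbations. The obstacle is that a disk can be trapped by a nontrivial element of a fundamental group, and nontriviality has no finite certificate in general.

The following questions are not settled by our argument.
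\begin{itemize}
\item We need four expanding directions to realise the group $\Pi$. We do not treat blenders in dimensions three and four.
\item The expansion in our examples is conformal, so they have no strong unstable cone field. They are therefore not dynamical blenders in the sense of~\cite{BBD}. Our results do not rule out a complete validation method for the narrower class of blenders whose disks are tangent to such a cone field.
\item The perturbation in Lemma~\ref{lem:perturb} is small only in the $C^1$ topology, which is the topology of Definition~\ref{def:blender}. We make no claim about persistence under $C^r$-small perturbations for $r>1$.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AB} E. Asarin, A. Bouajjani, Perturbed Turing machines and hybrid systems, in: Proc. 16th IEEE Symposium on Logic in Computer Science, 2001.

\bibitem{Bl} W. A. Blankinship, Generalization of a construction of Antoine, Ann. of Math. 53 (1951).

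\bibitem{BBD} J. Bochi, C. Bonatti, L. J. D\'iaz, Robust criterion for the existence of nonhyperbolic ergodic measures, Comm. Math. Phys. 344 (2016).

\bibitem{BD96} C. Bonatti, L. J. D\'iaz, Persistent nonhyperbolic transitive diffeomorphisms, Ann. of Math. 143 (1996).

\bibitem{BD08} C. Bonatti, L. J. D\'iaz, Robust heterodimensional cycles and $C^1$-generic dynamics, J. Inst. Math. Jussieu 7 (2008).

\bibitem{BD12} C. Bonatti, L. J. D\'iaz, Abundance of $C^1$-robust homoclinic tangencies, Trans. Amer. Math. Soc. 364 (2012).

\bibitem{Bo} J. Boyle, Classifying $1$-handles attached to knotted surfaces, Trans. Amer. Math. Soc. 306 (1988).

\bibitem{CHT} M. Cantarino, A. Hammerlindl, W. Tucker, A computer-assisted proof of robust transitivity, arXiv:2609.10120.

\bibitem{CKOZ} M. J. Capi\'nski, B. Krauskopf, H. M. Osinga, P. Zgliczy\'nski, Characterising blenders via covering relations and cone conditions, arXiv:2212.04861.

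\bibitem{DE} R. J. Daverman, R. D. Edwards, Wild Cantor sets as approximations to codimension two manifolds, Topology Appl. 26 (1987).

\bibitem{HMT} A. Hammerlindl, N. McAlister, W. Tucker, An algorithm to detect and rigorously verify blenders, arXiv:2603.21603.

\bibitem{Hu} J. F. P. Hudson, Piecewise Linear Topology, Benjamin, 1969.

\bibitem{JK} T. Jolivet, J. Kari, Undecidable properties of self-affine sets and multi-tape automata, arXiv:1401.0705.

\bibitem{Ka} S. Kamada, Surface-Knots in 4-Space, Springer, 2017.

\bibitem{LS} R. C. Lyndon, P. E. Schupp, Combinatorial Group Theory, Springer, 1977.

\bibitem{Mi} C. F. Miller III, On Group-Theoretic Decision Problems and Their Classification, Princeton University Press, 1971.

\bibitem{Mo} C. G. Moreira, There are no $C^1$-stable intersections of regular Cantor sets, Acta Math. 206 (2011).

\bibitem{PW} P. Pankka, J.-M. Wu, Quasiregular cobordism theorem, arXiv:1904.09095, Appendix.

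\bibitem{Pu} C. C. Pugh, The closing lemma, Amer. J. Math. 89 (1967).

\bibitem{Wa} C. T. C. Wall, Locally flat PL submanifolds with codimension two, Proc. Cambridge Philos. Soc. 63 (1967).

\end{thebibliography}

\end{document}
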